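\documentclass[10pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\paragraph[1]{\par\vspace{5pt}\noindent\emph{#1.}}
\newcommand{\catt}{\textsf{CaTT}}
\newcommand{\W}{\mathcal W}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\coh}{\mathsf{coh}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\up}{\mathbin{\uparrow}}
\newcommand{\bY}{\mathbf Y}

\begin{document}

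\title{\textbf{Naturality at Every Depth\\ in Weak $\omega$-Categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The naturality construction for the type theory \catt{} takes a term and an up-closed set of variables, and returns a cell witnessing that the term is natural in those variables. It was known for variables of depth at most~$1$. We construct it at every depth, for every context and every term. It follows that the cylinders in a weak $\omega$-category form a weak $\omega$-category, and that weak $\omega$-categories carry a folk model structure. Our main tool is a coherence theorem: over a loop-free context, every strict cell lifts to a term, with any prescribed lift of its boundary.

\medskip
\noindent\emph{Keywords:} dependent type theory, higher categories, naturality, coherence, model categories
\end{abstract}

\section{Introduction}\label{sec:intro}

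\paragraph{Overview}
The type theory \catt{} of Finster and Mimram~\cite{FM} presents weak globular $\omega$-categories. A context lists generating cells, and a term is a cell built from them. Benjamin, Markakis, Offord, Sarti and Vicary~\cite{BMOSV} introduced a meta-operation on this theory, called \emph{naturality}. It starts from a context $\Gamma$ and a set $X$ of variables which is \emph{up-closed}: it contains every variable whose type mentions a member of $X$. Each $x\in X$ is replaced by two copies $x^-,x^+$ and a cell $\vec x$ comparing them, which gives a context $\Gamma\up X$. The problem is to find, for each term $t$, a term $t\up X$ comparing the two copies of $t$ in the same way.

The main theorem of~\cite{BMOSV} solves this problem when $X$ has \emph{depth} at most $1$, both in $\Gamma$ and in $t$. For $t$, this means that no variable of $X$ occurring in $t$ lies more than one dimension below $t$. The case of depth $0$ is due to Benjamin~\cite{Ben}. Greater depths are left open in~\cite{BMOSV}, where the case $X=\Var(\Gamma)$ is singled out as the route to a path object, and so to a model structure for weak $\omega$-categories.

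We remove both depth hypotheses and obtain these consequences.
\begin{itemize}
\item The term $t\up X$ exists for every context, every up-closed set $X$ and every term involving $X$. The construction is computable, commutes with substitution, and extends that of~\cite{BMOSV} (Theorem~\ref{thm:nat}).
\item The cylinders in a weak $\omega$-category form a weak $\omega$-category (Theorem~\ref{thm:cyl}).
\item Weak $\omega$-categories and strict functors carry a model structure whose weak equivalences are the $\omega$-weak equivalences, and in which the reversible cylinders form a path object (Theorem~\ref{thm:folk}).
\end{itemize}
These results rest on a coherence theorem for loop-free contexts (Theorem~\ref{thm:coh}). It reduces the existence of $t\up X$ to a calculation in a chain complex. The terms themselves are then found by a search that is guaranteed to terminate. We do not obtain closed formulas or size bounds for them, and we do not construct a monoidal Gray product.

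\paragraph{Related Work}
For strict $\omega$-categories, the cylinders and the folk model structure are due to M\'etayer~\cite{Met} and to Lafont, M\'etayer and Worytkiewicz~\cite{LMW}. Lack treated bicategories~\cite{Lack}. For weak $\omega$-categories, Fujii, Hoshino and Maehara developed invertible cells, weak equivalences and fibrations~\cite{FHM1,FHM2,FHM3}, with the folk model structure as their stated goal. To our knowledge its existence has remained open. Binary composites of cylinders in all dimensions are constructed in~\cite{BMOSV}, without the coherences between them.

For weak $\omega$-\emph{groupoids}, Henry~\cite{Henry} reduced the homotopy hypothesis to a conjecture on pushouts. Lanari~\cite{Lan} proposed to prove it by interpreting all operations on cylinders, and dimension $3$ was settled by Henry and Lanari~\cite{HL}. A recent preprint of OpenAI~\cite{OAI} proves the conjecture and obtains a semi-model structure. The overall plan of our Appendix~\ref{app:exp} is the one used there: truncate, descend on the dimension of the cell being expanded, and use homotopies that are constant below that dimension. However, the geometric step in~\cite{OAI} compares a tree of arrows with a string, using the inverses of a groupoid. In a category an equivalence needs infinitely many generators, and we replace that step by a different argument (Lemma~\ref{lem:hang}). We also record where a homotopy is constant, which lets us treat objects that are not cofibrant.

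Cylinders in a category are not invertible, so even a model structure does not by itself give naturality. To reach it we compare homotopy colimits of weak $\omega$-categories with colimits of Segal $\Theta$-spaces, and apply Campion's pasting theorem~\cite{Cam}, which has since been extended by Chanavat~\cite{Cha}.

\begin{example}[Full Naturality of the Associator]
Let $\Gamma$ be the context $x\xrightarrow{f}y\xrightarrow{g}z\xrightarrow{h}w$, let $X=\Var(\Gamma)$, and let $\alpha:u\to v$ be the associator, where $u=(f*_0g)*_0h$ and $v=f*_0(g*_0h)$. The objects have depth $2$ in $\alpha$, so~\cite{BMOSV} does not apply. Theorem~\ref{thm:nat} gives a $3$-cell
\[
\alpha\up X\;:\;(\alpha^-*_0\vec w)*_1(v\up X)\;\to\;(u\up X)*_1(\vec x*_0\alpha^+),
\]
which is the associator for the horizontal composition of squares. Applied to the pentagonator, the theorem gives the pentagonator for squares, and so on in all dimensions.
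\end{example}

\paragraph{Outline}
Sec.~\ref{sec:catt} fixes notation and states the coherence theorem. Sec.~\ref{sec:nat} derives naturality from it, and Sec.~\ref{sec:cyl} treats cylinders and the model structure. The coherence theorem is proved in Appendices~\ref{app:exp}--\ref{app:coh}, which depend only on Sec.~\ref{sec:catt}.

\section{Globular Higher Categories}\label{sec:catt}

\subsection{The Type Theory and its Models}

We use the syntax of \catt{} as set out in~\cite[Sec.~2]{BMOSV}. Pasting contexts are identified with globular sets, and with rooted planar trees whose sectors are the cells. We write $\partial_j^\pm t$ for the $j$-dimensional source and target of $t$, and $*_j$ for the unbiased composite, in diagrammatic order. The \emph{faces} of a cell are the cell itself and its iterated sources and targets.

Let $D_m$ be the $m$-disc and $\partial D_m$ its boundary, which is empty for $m=0$. A \emph{sphere} in a globular set $Y$ is a map $\partial D_m\to Y$, and a \emph{filler} is an extension to $D_m$. A map $Y\to Y'$ is \emph{contractible} if, for every sphere in $Y$, every filler of its image lifts to a filler of the sphere. It is \emph{contractible above $k$} if this holds whenever $m>k$.

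The models of \catt{} are the weak $\omega$-categories of Batanin and Leinster~\cite{Lei,BFM,DFMRV,BMS}. We write $\W$ for their category. Its morphisms preserve all operations strictly, and we call them \emph{functors}. We use the following standard facts.
\begin{enumerate}
\item[(F1)] A weak $\omega$-category is a globular set $Y$ with an interpretation of each operation $\coh_{\Gamma,A}$, assigning to every map $\gamma:\Gamma\to Y$ a filler of the sphere $A[\gamma]$. There are no further equations. Operations have positive dimension, and a term of dimension $m$ involves only variables and operations of dimension at most $m$. The structure can therefore be defined by induction on dimension.
\item[(F2)] The category $\W$ is locally finitely presentable, its filtered colimits are computed on cells, and it contains the strict $\omega$-categories as a full subcategory. A context $\Gamma$ freely generates a weak $\omega$-category $F\Gamma$ whose cells are its terms. Adding a variable is a pushout of some $F\partial D_m\to FD_m$, and substitutions correspond to functors.
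\item[(F3)] Let $FG$ and $SG$ be the free weak and strict $\omega$-categories on a globular set $G$. An $m$-cell of $SG$ is a map $\theta\to G$ from a pasting context of dimension at most $m$. An $m$-cell of $FG$ is an $m$-cell $\tau$ of $F1$ together with a map $\theta_\tau\to G$ from its arity. The canonical functor $FG\to SG$ is contractible.
\end{enumerate}
A \emph{cofibration} is a retract of a transfinite composite of pushouts of the maps $F\partial D_m\to FD_m$. Cofibrations lift against contractible functors.

\subsection{Markings}

A \emph{marking} of a globular set or a context is an up-closed set of its cells or variables. Let $\Omega$ be the globular set whose $m$-cells are the markings of $D_m$, so that markings of $G$ are maps $G\to\Omega$. A cell of $\Omega$ is \emph{marked} if it contains the top cell. We make $\Omega$ a weak $\omega$-category by declaring the value of an operation to be marked exactly when some argument is marked. Markings $X$ of a context $\Gamma$ then correspond to functors $F\Gamma\to\Omega$, and a term $t$ is marked exactly when $\Var(t)\cap X\ne\emptyset$.

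For a functor $Y\to C$, let $T(Y/C)\subseteq(Y\times_CY)\times\Omega$ consist of the triples $(y,y',Z)$ such that $y$ and $y'$ agree on every unmarked face. This is a sub-$\omega$-category, because a term is unmarked only if all its variables are. We write $T(Y)$ when $C=1$.

\subsection{Loop-Free Contexts}

For a context $\Gamma$, let $K_\Gamma$ be the graded abelian group freely generated by its variables. A term $t$ of dimension $j$ has a chain $[t]$ of degree $j$, given by
\[
[x]=x,\qquad\bigl[\coh_{\Delta,A}[\gamma]\bigr]=\textstyle\sum_{z\in\Var(\Delta),\ \dim z=j}\bigl[z[\gamma]\bigr].
\]
Put $dx=[\partial^+x]-[\partial^-x]$, and give every object augmentation $1$. Recall Steiner's strict $\omega$-category $\nu K$~\cite{Ste}. Its $m$-cells are the tables $(c_j^-,c_j^+)_{j\le m}$ of non-negative chains with $c_m^-=c_m^+$, with $dc_j^\pm=c_{j-1}^+-c_{j-1}^-$ for $j>0$, and with $c_0^\pm$ of augmentation $1$. By induction on $\Gamma$, the group $K_\Gamma$ is a chain complex and $t\mapsto([\partial_j^\pm t])_j$ is a functor $\pi:F\Gamma\to\nu K_\Gamma$. In particular $d[t]=[\partial^+t]-[\partial^-t]$.

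\begin{definition}\label{def:lf}
A context $\Gamma$ is \emph{loop-free} if:
\begin{enumerate}
\item[(i)] for every variable $x$ and every $j<\dim x$, the chains $[\partial_j^-x]$ and $[\partial_j^+x]$ have disjoint supports;
\item[(ii)] the variables can be totally ordered so that each $x$ comes after those occurring in $[\partial^-x]$ and before those occurring in $[\partial^+x]$.
\end{enumerate}
\end{definition}

These conditions say that $K_\Gamma$ is a \emph{strong Steiner complex}, that is, its basis is unital and strongly loop-free, and that its atoms are the cells $\pi(x)$.

\begin{theorem}[Coherence]\label{thm:coh}
If $\Gamma$ is loop-free, then $\pi:F\Gamma\to\nu K_\Gamma$ is contractible. In particular, if $u$ and $v$ are parallel terms and $c$ is a non-negative chain with $dc=[v]-[u]$, there is a term $\Gamma\vdash t:u\to v$ with $[t]=c$.
\end{theorem}

The proof is completed in Appendix~\ref{app:coh}.

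\section{Naturality}\label{sec:nat}

\subsection{Overview}

Let $X$ be a marking of a context $\Gamma$. The construction has four outputs, which are specified simultaneously.

\paragraph{{\normalfont(1)} Naturality of Contexts}
There is a context $\Gamma\up X$ with substitutions $\Gamma\up X\vdash\inj^\pm:\Gamma$. We abbreviate $t[\inj^\pm]$ to $t^\pm$. The context is obtained by keeping each $x:A$ with $x\notin X$, and replacing each $x:A$ with $x\in X$ by
\[
x^-:A[\inj^-],\qquad x^+:A[\inj^+],\qquad\vec x:L(x)\to R(x).
\]
The substitution $\inj^\pm$ sends $x\in X$ to $x^\pm$ and fixes the other variables.

\paragraph{{\normalfont(2)} Naturality of Types}
Let $t$ be a term of dimension $m$, and put $a_j=\partial_j^-t$ and $b_j=\partial_j^+t$ for $j<m$. We define
\begin{equation}\label{eq:LR}
\begin{aligned}
L_{-1}(t)&=t^-, & L_j(t)&=L_{j-1}(t)*_j(b_j\up X),\\
R_{-1}(t)&=t^+, & R_j(t)&=(a_j\up X)*_jR_{j-1}(t),
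\end{aligned}
\end{equation}
where a factor $a_j\up X$ or $b_j\up X$ is omitted if that face is unmarked. Put $L(t)=L_{m-1}(t)$ and $R(t)=R_{m-1}(t)$. Then $L(t)\to R(t)$ is a valid type over $\Gamma\up X$. In depth at most $1$ only $j=m-1$ contributes, and this is the type used in~\cite{BMOSV}.

\paragraph{{\normalfont(3)} Naturality of Terms}
For each marked term $t$ there is a term
\[
\Gamma\up X\vdash t\up X:L(t)\to R(t),
\]
and $x\up X=\vec x$ for $x\in X$.

\paragraph{{\normalfont(4)} Naturality of Substitutions}
For $\Gamma\vdash\gamma:\Delta$, let $\gamma^{-1}X$ be the set of variables $x$ such that $x[\gamma]$ is marked. There is a substitution
\[
\Gamma\up X\vdash\gamma\up X:\Delta\up\gamma^{-1}X
\]
sending $x^\pm$ to $x[\gamma]^\pm$ and $\vec x$ to $x[\gamma]\up X$ for $x\in\gamma^{-1}X$, and every other $x$ to $x[\gamma]$. Whenever $t[\gamma]$ is marked,
\[
t[\gamma]\up X=(t\up\gamma^{-1}X)[\gamma\up X].
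\]

\begin{theorem}\label{thm:nat}
There is a computable construction satisfying {\normalfont(1)--(4)} for all contexts, markings, terms and substitutions, with no restriction on depth. It can be chosen to agree with the construction of~\cite{BMOSV} wherever the latter is defined.
\end{theorem}

\subsection{Construction of Naturality}

We first carry out the construction in an arbitrary weak $\omega$-category $Y$. A cell $c$ of the globular set $\Cyl(Y)$ is a cell $(c^-,c^+,Z)$ of $T(Y)$, together with a cell $\vec w:L(w)\to R(w)$ of $Y$ for each marked face $w$ of $c$. Here $L$ and $R$ are given by~\eqref{eq:LR}, with $\vec a_j$ and $\vec b_j$ as the factors. This is a definition by induction on dimension, justified by the next lemma.

\begin{lemma}\label{lem:typed}
Let $c$ be an $m$-cell of $T(Y)$, and suppose that $\vec w$ is given for its proper marked faces. Then $L(c)$ and $R(c)$ are defined and parallel. For $j<m$, both have $j$-source $L(a_j)$ and $j$-target $R(b_j)$.
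\end{lemma}

\begin{proof}
If $e$ has dimension $j+1$ and $w$ has larger dimension, then $\partial^\pm(w*_je)=(\partial^\pm w)*_je$. So, by induction on $j$, the cell $L_{j-1}(c)$ is defined, and for $j\le i<m$ its $i$-source and $i$-target are $L_{j-1}(a_i)$ and $L_{j-1}(b_i)$. In particular its $j$-target is $L(b_j)$. This is the source of $\vec b_j$ when $b_j$ is marked, so $L_j(c)$ is defined. Its $j$-source is $L(a_j)$ and its $j$-target is $R(b_j)$. The same holds when $b_j$ is unmarked, since then $L(b_j)=R(b_j)$. Composing in directions above $j$ does not change $j$-boundaries. The argument for $R(c)$ is symmetric.
\end{proof}

If $G$ is a finite globular set with a marking $Z$, then all faces of variables are variables, so (1) and (2) already define $G\up Z$. Maps $G\to\Cyl(Y)$ with marking $Z$ correspond, naturally in $Y$, to functors $F(G\up Z)\to Y$.

We now define operations on $\Cyl(Y)$, natural in $Y$ and preserved by the projection to $T(Y)$, by induction on their dimension $m$. Consider an operation $t=\coh_{\Gamma,A}[\id]$ and a marking $Z$ of $\Gamma$. The unmarked cells of $\Cyl(Y)$ form a copy of $Y$, so for $Z=\emptyset$ we use the operation of $Y$. Otherwise, take the universal diagram $\Gamma\to\Cyl(F(\Gamma\up Z))$. The operations already defined evaluate every term $u$ of $\Gamma$ of dimension less than $m$, and provide $\vec u$ when $u$ is marked. This determines $L(t)$ and $R(t)$. We choose any term
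\begin{equation}\label{eq:choice}
\Gamma\up Z\vdash\vec t:L(t)\to R(t),
\end{equation}
and define the operation on other diagrams with marking $Z$ by pushing forward. It remains to show that such a term always exists.

\subsection{Correctness of Naturality}

Fix a pasting context $\Gamma$ with a marking $Z$. Define $h:K_\Gamma\to K_{\Gamma\up Z}$, of degree $1$, by $h(x)=\vec x$ for $x\in Z$ and $h(x)=0$ otherwise. For a variable $x$ we have
\begin{equation}\label{eq:chains}
[L(x)]=x^-+h(\partial^+x),\qquad[R(x)]=x^++h(\partial^-x),
\end{equation}
where the second summands are absent in dimension $0$. Hence
\begin{equation}\label{eq:htpy}
dh+hd=\inj^+-\inj^-.
\end{equation}

\begin{lemma}\label{lem:lf}
The context $\Gamma\up Z$ is loop-free.
\end{lemma}

\begin{proof}
Condition (i) is clear for unmarked variables and for the $x^\pm$. For $\vec x$ it follows from Lemma~\ref{lem:typed} and~\eqref{eq:chains}, because the faces of a cell of $\Gamma$ are distinct.

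For (ii), list the cells of $\Gamma$ by walking round its tree from left to right. Each cell comes after its source and before its target. If $x$ is a sector at a node $v$, then between $\partial^-x$ and $x$ the walk stays in the subtree at $v$. Every cell met there has $\partial^-x$ as a face. So if $\partial^-x$ is marked, then all cells from $\partial^-x$ to $x$ are marked. The same holds from $x$ to $\partial^+x$. Thus a marked source or target of $x$ lies in the same maximal run of consecutive marked cells as $x$. Replace each maximal run $x_1,\dots,x_p$ by
\[
x_1^-,\dots,x_p^-,\ \vec x_p,\dots,\vec x_1,\ x_1^+,\dots,x_p^+.
\]
The resulting order satisfies (ii) for unmarked variables and for the $x^\pm$, and it does so for the $\vec x$ by~\eqref{eq:chains}.
\end{proof}

\begin{lemma}\label{lem:choice}
Whatever choices were made in lower dimensions, a term~\eqref{eq:choice} exists.
\end{lemma}

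\begin{proof}
Put $[\vec u]=0$ for unmarked $u$, and note that $h[u]=0$ in this case. Suppose that $u$ is marked and that its source and target $w$, if any, satisfy $[\vec w]=h[w]$. By~\eqref{eq:LR} and~\eqref{eq:htpy},
\begin{equation}\label{eq:diff}
[R(u)]-[L(u)]=\inj^+[u]-\inj^-[u]-hd[u]=dh[u].
\end{equation}
We claim that $[\vec u]=h[u]$ for every term $u$ of dimension $j<m$. By induction on $j$ and~\eqref{eq:diff}, the two chains have the same differential. The term $u$ lives over the $j$-skeleton $\Gamma_{\le j}$, so by naturality $\vec u$ lives over $\Gamma_{\le j}\up Z$. Both chains are therefore combinations of variables $\vec x$ with $\dim x=j$. The differential is injective on such combinations, since $x^+$ occurs in $d\vec x$ and in no other $d\vec y$. This proves the claim.

Equation~\eqref{eq:diff} now applies to $t$. The chain $h[t]$ is non-negative, so the term exists by Lemma~\ref{lem:lf} and Theorem~\ref{thm:coh}.
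\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nat}]
By Lemma~\ref{lem:choice}, $\Cyl(Y)$ is a weak $\omega$-category, naturally in $Y$. By induction on an arbitrary context $\Gamma$, we define $\Gamma\up X$ and a functor
\[
\eta:F\Gamma\to\Cyl(F(\Gamma\up X))
\]
which is universal among functors $F\Gamma\to\Cyl(Y)$ with marking $X$. Consider an extension by $x:A$. The functor already defined sends $A$ to a sphere. If $x\notin X$, this sphere is unmarked, and an unmarked filler is a cell of type $A$. If $x\in X$, a marked filler consists of three cells with the types listed in (1). In either case we adjoin these cells freely, and let $\eta(x)$ be the resulting filler. The universal property is preserved.

The two projections of $\eta$ to $F(\Gamma\up X)$ are functors, and they are the substitutions $\inj^\pm$. For a marked term $t$, let $t\up X$ be the top cell $\vec c$ of $c=\eta(t)$. This gives (1)--(3). For (4), the composite $F\Delta\to F\Gamma\to\Cyl(F(\Gamma\up X))$ has marking $\gamma^{-1}X$. It is therefore classified by a functor $F(\Delta\up\gamma^{-1}X)\to F(\Gamma\up X)$. Evaluating on variables shows that this functor is $\gamma\up X$, and evaluating on $t$ gives the equation.

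By (3) and (4), the construction is a structural recursion whose only other inputs are the terms~\eqref{eq:choice}. Type checking in \catt{} is decidable, so each of them can be found by enumeration. The construction of~\cite{BMOSV} follows the same recursion and stays within depth at most $1$. By induction on dimension, its terms have the type~\eqref{eq:choice}, so we may choose them whenever they are defined.
\end{proof}

\section{Cylinders, Path Objects and the Model Structure}\label{sec:cyl}

\paragraph{Cylinders}
A \emph{cylinder} in $Y$ is a cell of $\Cyl(Y)$ all of whose faces are marked.

\begin{theorem}\label{thm:cyl}
The cylinders in a weak $\omega$-category $Y$ form a weak $\omega$-category $Y^{\to}$, naturally in $Y$, and the two projections $Y^\to\to Y$ are functors. The assignment $Y\mapsto Y^\to$ has a left adjoint, which sends $F\Gamma$ to $F(\Gamma\up\Var(\Gamma))$.
\end{theorem}

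\begin{proof}
If every variable is marked then so is every term, so $Y^\to$ is a sub-$\omega$-category of $\Cyl(Y)$. Its $m$-cells are represented by a finite context. Hence $Y\mapsto Y^\to$ preserves limits and filtered colimits, and has a left adjoint. The value on $F\Gamma$ is given by the universal property of $\eta$.
\end{proof}

\paragraph{Equivalences}
The \emph{equivalences} of $Y$ form the largest set of cells such that each $p:u\to v$ in the set admits a cell $q:v\to u$ and cells $p*q\to\id_u$ and $q*p\to\id_v$ in the set. We write $u\sim v$ if there is an equivalence $u\to v$. A functor $f:Y\to Y'$ is an \emph{$\omega$-weak equivalence} if, for every sphere in $Y$ and every filler $y'$ of its image, there is a filler $y$ with $fy\sim y'$. We use the following results of~\cite{FHM1,FHM2}; see also~\cite[Sec.~2]{FHM3}.
\begin{enumerate}
\item[(E1)] The relation $\sim$ is an equivalence relation, preserved by functors, composition and whiskering. An operation of dimension $m$, applied to a diagram whose $m$-cells are equivalences, yields an equivalence.
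\item[(E2)] Let $e:x\to y$ be an equivalence of dimension $j+1$. For every $w:x\to z$ there is $v:y\to z$ with $w\sim e*_jv$. If $a,b$ are parallel cells of dimension greater than $j$ with $j$-source $y$, then for every $w:e*_ja\to e*_jb$ there is $v:a\to b$ with $w\sim e*_jv$.
\end{enumerate}
Let $\Rev(Y)\subseteq\Cyl(Y)$ consist of the cells $c$ such that $\vec w$ is an equivalence for every marked face $w$.

\begin{lemma}\label{lem:rev}
The globular set $\Rev(Y)$ is a sub-$\omega$-category of $\Cyl(Y)$, and the projection $\Rev(Y)\to Y$ given by $c\mapsto c^-$ is contractible.
\end{lemma}

\begin{proof}
A pasting diagram in $\Rev(Y)$ is a functor $F(\Gamma\up Z)\to Y$ sending each $\vec x$ to an equivalence. If $u$ is a marked term of dimension $j$, then $\vec u$ lives over $\Gamma_{\le j}\up Z$, whose variables of dimension $j+1$ all have the form $\vec x$. By (E1) and induction on terms, $\vec u$ is sent to an equivalence.

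Now take a sphere in $\Rev(Y)$ and an $m$-cell $c^-$ filling its projection. These determine $L(c)$. If $m=0$, put $c^+=c^-$. Otherwise apply (E2) to $L(c)$ repeatedly, dividing in turn by those of $\vec a_{m-1},\dots,\vec a_0$ that are present. Lemma~\ref{lem:typed} provides the required boundaries. We obtain a cell $c^+:a_{m-1}^+\to b_{m-1}^+$, and $L(c)\sim R(c)$ by (E1). An equivalence $L(c)\to R(c)$ completes the lift.
\end{proof}

\begin{theorem}\label{thm:folk}
The category $\W$ has a cofibrantly generated model structure in which the maps $F\partial D_m\to FD_m$ generate the cofibrations, the weak equivalences are the $\omega$-weak equivalences, and every object is fibrant. The diagonal of $Y$ factors naturally as $Y\to\Rev(Y)\to Y\times Y$, where the first functor is a weak equivalence.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:model} gives such a model structure, with $\sim$ replaced by a relation $\approx$. By definition, $u\approx v$ if there is a functor $E_m\to Y$ sending $e_0,e_1$ to $u,v$. Here $E_m$ is contractible over $SD_m$, and $e_0,e_1$ are parallel cells over its top cell. We show that the two relations coincide.

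Every cell $p:u\to v$ of $E_m$ of dimension greater than $m$ lies over an identity. Contractibility therefore provides cells $q:v\to u$, $p*q\to\id_u$ and $q*p\to\id_v$, all of dimension greater than $m$. So all such cells are equivalences. One of them goes from $e_0$ to $e_1$, so $u\approx v$ implies $u\sim v$.

Conversely, an equivalence $u\to v$ is a marked cell $c$ of $\Rev(Y)$ with unmarked boundary, where $c^-=u$ and $c^+=v$. The unmarked cell $c_0$ given by $u$ is parallel to $c$, and $c_0^-=c^-$. By Lemmas~\ref{lem:rev} and~\ref{lem:approx} we have $c_0\approx c$. Applying the other projection gives $u\approx v$.

Finally, the inclusion $Y\to\Rev(Y)$ of the unmarked cells is a section of a contractible functor, so it is a weak equivalence.
\end{proof}

\appendix

\section{Expansions}\label{app:exp}

In this appendix we show that freely adjoining an equivalent copy of a cell preserves contractibility. Throughout the appendices, $C$ and $C_x$ denote strict $\omega$-categories.

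Let $\W_n$ be the category of globular sets with cells of dimension at most $n$, equipped with the operations of dimension at most $n$. Truncation $\W\to\W_n$ has a right adjoint, which gives every sphere a unique filler in each dimension above $n$. So truncation preserves colimits. In particular, attaching cells of dimension greater than $n$ does not change the cells of dimension at most $n$.

Let $e_0,e_1$ be the two $k$-cells of $\partial D_{k+1}$, and consider the functor $F\partial D_{k+1}\to SD_k$ that identifies them. By (F3) it lifts fillers of dimension at most $k$. Attaching cells of dimensions $k+1,k+2,\dots$ in turn, we factor it as
\[
F\partial D_{k+1}\to E_k\to SD_k,
\]
a cofibration followed by a contractible functor. Let $j_k:FD_k\to E_k$ classify $e_0$. Lifting against $FD_k\to SD_k$ gives a retraction $E_k\to FD_k$ over $SD_k$, which sends $e_1$ to the top cell.

An \emph{expansion of level $k$} is a pushout $i:Y\to Y'$ of $j_k$ along a $k$-cell of $Y$. It has an induced retraction $r:Y'\to Y$. We always extend a functor $Y\to C$ to $Y'$ by means of $E_k\to SD_k\to C$, so that $r$ lies over $C$.

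\begin{theorem}\label{thm:exp}
If $Y\to C$ is contractible and $Y'$ is an expansion of $Y$, then $Y'\to C$ is contractible.
\end{theorem}

It suffices to prove this in each $\W_n$. We now fix $n\le\omega$ and work in $\W_n$, where $\W_\omega=\W$, with all objects truncated accordingly. We consider three statements.
\begin{enumerate}
\item[$(\mathrm H_k)$] Theorem~\ref{thm:exp} holds for expansions of level $k$.
\item[$(\mathrm W_k)$] For every pasting context $\Gamma$ and every set of its $k$-cells, the result of expanding $F\Gamma$ once at each of these cells is contractible over $S\Gamma$.
\item[$(\star_k)$] $(\mathrm W_k)$ holds, and $(\mathrm H_j)$ holds for all $j>k$.
\end{enumerate}
By (F3), $(\mathrm H_k)$ implies $(\mathrm W_k)$. We will show that $(\star_k)$ implies $(\mathrm H_k)$, and that $(\mathrm W_k)$ follows from the $(\mathrm H_j)$ with $j>k$.

\subsection{Acyclic Models}

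The following is a globular form of the method of acyclic models~\cite{EM}.

\begin{lemma}\label{lem:am}
Let $R$ be a functor from a category $\mathcal C$ to globular sets, let $U:\mathcal C\to\W_n$ be a functor, and let $\rho:R\to U$ be a natural map of globular sets. Suppose that, for some $k\ge0$:
\begin{enumerate}
\item[(a)] $R$ has natural operations of dimension at most $k$, preserved by $\rho$;
\item[(b)] for every pasting context $\Delta$, the functor $\Hom(\Delta,R(-))$ is a coproduct of representables, and $\rho$ is contractible above $k$ at each representing object.
\end{enumerate}
Then the remaining operations can be defined naturally on $R$ so that $\rho$ preserves them.
\end{lemma}

We call the representing objects \emph{models}. Condition (a) is empty for $k=0$.

\begin{proof}
We use induction on the dimension $m>k$ of the operation $\coh_{\Delta,A}$. At each model there is a universal diagram $\gamma:\Delta\to R$. The operations of lower dimension define a sphere $A[\gamma]$, whose image under $\rho$ is filled by $\coh_{\Delta,A}[\rho\gamma]$. Choose a lift of this filler. Every diagram of shape $\Delta$ is the image of a unique universal diagram under a unique morphism, and we define the operation on it by pushing the lift forward.
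\end{proof}

\subsection{Homotopies}

In this subsection we assume $(\star_k)$, and we use only markings in which no cell of dimension less than $k$ is marked. These form a sub-$\omega$-category of $\Omega$. We write $T^k(Y/C)$ for its preimage in $T(Y/C)$.

We construct a colimit-preserving functor $M$ from marked globular sets to $\W_n$, with natural maps
\[
i_0,i_1:FG\to M(G,Z),\qquad M(G,Z)\to SG,
\]
both composites being the canonical functor. It suffices to define it on marked discs, which we do by induction on dimension. If $Z$ is a marking of $D_m$, then $M(\partial D_m,Z)$ is already defined. For $\varepsilon=0,1$ put
\[
N_\varepsilon=FD_m\amalg_{F\partial D_m}M(\partial D_m,Z),
\]
glued along $i_\varepsilon$. If $Z=\emptyset$, put $M(D_m,Z)=N_0=FD_m$. Otherwise choose a cell $\delta$ of $N_0$ which fills the sphere $i_1$ and lies over the top cell of $SD_m$. If the boundary is unmarked, take $\delta$ to be the top cell. Let $M(D_m,Z)$ be the expansion of $N_0$ at $\delta$. The map $i_0$ classifies the top cell of $N_0$, and $i_1$ classifies the new cell $e_1$.

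Filtering a finite $G$ by its skeleta shows the following.
\begin{enumerate}
\item[$(\dagger)$] The map $i_0:FG\to M(G,Z)$ is a composite of expansions, one of level $j$ for each marked $j$-cell, in order of dimension. Those of level $k$ take place at the marked $k$-cells of $G$ themselves.
\end{enumerate}
Applied to $\partial D_m$, this shows by $(\star_k)$ that $N_0\to SD_m$ is contractible, so $\delta$ exists. Likewise $M(\Gamma,Z)\to S\Gamma$ is contractible for every pasting context $\Gamma$.

Given $Y\to C$, let $P^k(Y/C)$ be the globular set whose $m$-cells are the pairs of a marking $Z$ of $D_m$ and a functor $M(D_m,Z)\to Y$ whose composite to $C$ factors through $SD_m$. Restriction along $i_0$ and $i_1$ gives maps $p_0,p_1$ to $Y$. Together with the marking they give a map $\rho$ to $T^k(Y/C)$.

A sphere $\sigma$ in $P^k(Y/C)$ and a filler $y_0$ of $p_0\sigma$ define a functor $N_0\to Y$. Write $\sigma_*y_0$ for the image of $\delta$, with $\sigma_*y_0=y_0$ if $\sigma$ is unmarked. This cell fills $p_1\sigma$ and has the same image in $C$ as $y_0$. For $m\ge k$, a marked filler of $\sigma$ with ends $y_0,y_1$ is exactly a functor $E_m\to Y$ which sends $e_0,e_1$ to $\sigma_*y_0,y_1$, and whose composite to $C$ factors through $SD_m$.

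\begin{lemma}\label{lem:P}
Assume $(\star_k)$.
\begin{enumerate}
\item[(a)] Given $\sigma$ and $y_0$ as above, and a marking of $D_m$ extending that of $\sigma$, there is a filler $c$ of $\sigma$ with that marking and with $p_0c=y_0$.
\item[(b)] If $Y\to C$ is contractible, then so is $\rho:P^k(Y/C)\to T^k(Y/C)$.
\item[(c)] $P^k(Y/C)$ is a weak $\omega$-category, naturally in $Y\to C$, and $\rho$ is a functor. The unmarked cells form a copy of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Unmarked fillers are just cells of $Y$, so in (a) and (b) we consider marked ones. For (a), use $E_m\to FD_m\to Y$, where the second functor classifies $\sigma_*y_0$. For (b), the cells $\sigma_*y_0$ and $y_1$ are parallel and have the same image in $C$, so we can lift the cofibration $F\partial D_{m+1}\to E_m$ against $Y\to C$. For (c), apply Lemma~\ref{lem:am} to the category of functors $Y\to C$ with strict codomain. The models are the contractible functors $M(\Delta,Z)\to S\Delta$, so (b) applies to them. Finally, $\rho$ is bijective on unmarked cells.
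\end{proof}

\begin{lemma}\label{lem:def}
Assume $(\star_k)$. For any $Y\to C$ and any expansion $i:Y\to Y'$ of level $k$, there is a functor $\chi:Y'\to P^k(Y'/C)$ with $p_0\chi=ir$ and $p_1\chi=\id$, which is unmarked on $Y$. Moreover $(\mathrm H_k)$ holds.
\end{lemma}

\begin{proof}
First take the expansion $j_k$ itself. Define $E_k\to T^k(E_k/SD_k)$ by sending $FD_k$ to unmarked cells, and each further generator $g$ to the marked cell with ends $j_kr(g)$ and $g$. By Lemma~\ref{lem:P}(b), this lifts to a functor $E_k\to P^k(E_k/SD_k)$ extending the unmarked inclusion of $FD_k$. Push it forward to $P^k(Y'/C)$, and glue it to the unmarked inclusion of $Y$ to obtain $\chi$.

Suppose that $Y\to C$ is contractible. Take a sphere $\xi$ in $Y'$ and a filler $a$ of its image in $C$. Lift $a$ to a filler $y$ of $r\xi$ in $Y$. By Lemma~\ref{lem:P}(a), the sphere $\chi\xi$ has a filler $c$ with $p_0c=iy$. Then $p_1c$ fills $\xi$ and lies over $a$.
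\end{proof}

\subsection{Expansions of Pasting Contexts}

\begin{lemma}\label{lem:hang}
Let $k<n$. If $(\mathrm H_j)$ holds for all $j>k$, then $(\mathrm W_k)$ holds.
\end{lemma}

The idea is to bring every cell, by a homotopy of level greater than $k$, into a standard form. A standard form is a pasting of cells of $\Gamma$ with a single cell of $E_k$ inserted at each $k$-cell. Spheres in standard form can be filled one insertion at a time. The universal instances of the required homotopies live over globular sets, where (F3) applies.

\begin{proof}
The hypothesis gives $(\star_{k+1})$, so $P^{k+1}$ is available.

\paragraph{-- Decorations}
A \emph{system} is a globular set $G$ together with, for each $k$-cell $x$, a globular set $V_x$ with a chosen $k$-cell $v_x$. A morphism consists of a map $f:G\to G'$ and pointed maps $V_x\to V'_{fx}$. Systems form a cocomplete category. Let $a$ be an $m$-cell of $SG$, given by $\theta\to G$. A \emph{decoration} of $a$ assigns to each $k$-cell $z$ of $\theta$, with image $x$ in $G$, an $m$-cell $e_z$ of $V_x$ such that:
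\begin{enumerate}
\item[(i)] $e_z$ and $v_x$ have the same faces of dimension less than $k$;
\item[(ii)] $\partial_k^-e_z=v_x$ unless $z$ lies in $\partial_k^-\theta$, and $\partial_k^+e_z=v_x$ unless $z$ lies in $\partial_k^+\theta$.
\end{enumerate}
For $m<k$ there is only the empty decoration. Decorated cells form a globular set: $\partial^\pm a$ is decorated by the cells $\partial^\pm e_z$, for $z$ in $\partial_{m-1}^\pm\theta$.

Let $\theta\langle m\rangle$ be obtained from the tree $\theta$ by grafting a linear tree of height $m-k$ into each sector of height $k$. In other words, each $k$-cell is replaced by an $m$-disc. For $m\le k$ put $\theta\langle m\rangle=\theta$. We have
\[
\partial_{m-1}^\pm(\theta\langle m\rangle)=(\partial_{m-1}^\pm\theta)\langle m-1\rangle.
\]
Suppose that $G$ and the $V_x$ are mapped to a globular set $Y$, with $x$ and $v_x$ having the same image. By (i) and (ii), a decorated $m$-cell then determines a diagram $\theta\langle m\rangle\to Y$, compatibly with boundaries.

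If the $V_x$ are strict $\omega$-categories $C_x$, the decorated cells form a strict $\omega$-category $B(G,C_\bullet)$ over $SG$. To compose, we compose in $SG$, compose the two decorations at each $k$-cell that belongs to both factors, and keep the other decorations. Identities are taken componentwise. The axioms are inherited from $SG$ and the $C_x$. Given compatible functors to $C$, taking the composite of $\theta\langle m\rangle\to C$ defines a map $\ev:B(G,C_\bullet)\to C$. It is a functor, by associativity of the composition of pasting diagrams.

For each $m$-cell $\tau$ of $F1$, we choose an $m$-cell $\tau\langle m\rangle$ of $F(\theta_\tau\langle m\rangle)$ over the total composite. For $m\le k$ it is $\tau$, applied to the identity diagram. For $m>k$ it is any lift with source and target $(\partial^\pm\tau)\langle m-1\rangle$, which exists by (F3) and induction.

\paragraph{-- Cells with a standard form}
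Let $\mathcal C$ be the category whose objects $\bY$ consist of:
\begin{itemize}
\item a globular set $G$, a functor $Y\to C$, and a map $G\to Y$;
\item for each $k$-cell $x$ of $G$, a functor $V_x\to C_x$ and a $k$-cell $v_x$ of $V_x$;
\item for each such $x$, a commutative square from $V_x\to C_x$ to $Y\to C$, sending $v_x$ to the image of $x$.
\end{itemize}
Here $Y$ and the $V_x$ are weak $\omega$-categories, and morphisms preserve all the data. Let $B(\bY)$ be the globular set of pairs $(\tau,e)$, where $\tau$ is a cell of $FG$ and $e$ is a decoration of its image in $SG$ by cells of the $V_x$. Evaluating $\tau\langle m\rangle$ on the associated diagram gives a natural map of globular sets $s:B(\bY)\to Y$. If $\bar e$ denotes the image of $e$ in the $C_x$, then $s(\tau,e)$ lies over the evaluation of $\bar e$.

Let $R(\bY)$ consist of the triples $(\tau,e,c)$, where $c$ is a cell of $P^{k+1}(Y/C)$ with all faces of dimension greater than $k$ marked, and $p_0c=s(\tau,e)$. Define
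\[
U(\bY)=FG\times_{SG}B(G,C_\bullet)\times_CY,\qquad\rho(\tau,e,c)=(\tau,\bar e,p_1c).
\]
Then $U(\bY)$ is a weak $\omega$-category.

\emph{Claim: if $Y\to C$ and all $V_x\to C_x$ are contractible, then $\rho$ is contractible above $k$.} Take a sphere in $R(\bY)$ and a filler $(\tau,\bar e,y)$ of its image, of dimension $m>k$. The sphere prescribes a source and a target for each $e_z$, except that for $m=k+1$ some may be missing, and these are $v_x$ by (ii). In all cases they are parallel, by (i) and (ii), and they lie over the boundary of $\bar e_z$. Lift each $\bar e_z$ accordingly. Now $s(\tau,e)$ and $y$ have the same image in $C$, so Lemma~\ref{lem:P}(b) provides $c$. This proves the claim.

\paragraph{-- Operations on standard forms}
We check the hypotheses of Lemma~\ref{lem:am}. In dimensions at most $k$, the set $R(\bY)$ equals $B(\bY)$, and $s(\tau,e)$ is the term $\tau$ with $e_z$ substituted for each $k$-cell $z$. We define operations in this range by operating in $FG$ and juxtaposing decorations. This makes sense because the $k$-cells in the arity of the result are the disjoint union of those in the arities of the arguments. The map $\rho$ preserves these operations, by associativity of substitution. This gives (a).

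For (b), we sort the maps $\Delta\to R(\bY)$ by their underlying map $\Delta\to F1$. The decorated cells over a given $m$-cell $\tau$ of $F1$ are represented by a system. It consists of $\theta_\tau$ and, for each $k$-cell $z$, an $m$-disc glued to the disc of $v_z$ as prescribed by (i) and (ii). Taking the colimit over the cells of $\Delta$, we see that the maps $\Delta\to B(\bY)$ over a given map to $F1$ are represented by a system $(G,V_\bullet)$. Let $G'$ be the globular set obtained by gluing each $V_x$ to $G$, identifying $v_x$ with $x$. The corresponding model for $R$ consists of $G$, the functors $FV_x\to SV_x$, and
\[
FG'\amalg_{F\Delta}M(\Delta,\Delta_{>k})\longrightarrow SG',
\]
where the pushout is taken along $s$ and $i_0$, and $\Delta_{>k}$ is the set of cells of dimension greater than $k$. By $(\dagger)$, its domain is obtained from $FG'$ by expansions of level greater than $k$. So all these functors are contractible, by (F3) and the hypothesis, and the claim applies.

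Hence $R(\bY)$ is a weak $\omega$-category, naturally in $\bY$, and $\rho$ is a functor. In particular $p_1:R(\bY)\to Y$ is a functor.

\paragraph{-- Every cell has a standard form}
Let $\widetilde\Gamma$ be the result of expanding $F\Gamma$ at a set $Z$ of $k$-cells. Consider the following objects of $\mathcal C$, in all of which $C_x=SD_k$ and $v_x$ is $e_0$ or the top cell.
\begin{itemize}
\item $\bY$ has $G=\Gamma$ and the functor $\widetilde\Gamma\to S\Gamma$, with $V_x=E_k$ for $x\in Z$ and $V_x=FD_k$ otherwise.
\item $\bY_0$ has $G=\Gamma$ and the functor $F\Gamma\to S\Gamma$, with all $V_x=FD_k$.
\item $\bY_x$, for $x\in Z$, has $G=D_k$ and the functor $E_k\to SD_k$, with $V_x=E_k$.
\end{itemize}
There are evident morphisms $\bY_0\to\bY$ and $\bY_x\to\bY$. By (i), a cell has exactly one decoration in the $C_x$, namely by identities. So $B(G,C_\bullet)=SG=C$, and $U=FG\times_{SG}Y$ is contractible over $Y$. By the claim, the functors $p_1:R(\bY_0)\to F\Gamma$ and $p_1:R(\bY_x)\to E_k$ are contractible above $k$.

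We construct sections of these two functors. Send each cell $g$ of $G$ of dimension at most $k$ to itself, decorated by $v_g$ if $\dim g=k$. Send the generator $e_1$ of $E_k$ to the top cell of $D_k$, decorated by $e_1$. All remaining generators have dimension greater than $k$, so we can extend by lifting. After pushing forward to $R(\bY)$, the sections agree on each shared $FD_k$, since they agree on its generators. They glue to a section $\varsigma:\widetilde\Gamma\to R(\bY)$ of $p_1$.

\paragraph{-- Filling spheres}
Take a sphere $\xi:\partial D_m\to\widetilde\Gamma$ and a filler $a$ of its image in $S\Gamma$. If $m\le k$, then $\xi$ lies in $F\Gamma$, and (F3) applies. Let $m>k$. The component of $\varsigma\xi$ in $F\Gamma$ has the same image in $S\Gamma$ as $\xi$. By (F3) it has a filler $\tau$ over $a$. Since each $V_x\to SD_k$ is contractible, we can choose a decoration $e$ of $\tau$ extending that of $\varsigma\xi$, exactly as in the claim. By Lemma~\ref{lem:P}(a), the component of $\varsigma\xi$ in $P^{k+1}(\widetilde\Gamma/S\Gamma)$ has a filler $c$ with $p_0c=s(\tau,e)$. Then $p_1c$ fills $\xi$ and lies over $a$.
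\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Fix a finite $n$. An expansion of level $k\ge n$ does not change cells of dimension less than $n$, so it creates no new lifting problems in $\W_n$. Thus $(\mathrm H_k)$ holds for $k\ge n$. If $k<n$ and $(\mathrm H_j)$ holds for all $j>k$, then Lemma~\ref{lem:hang} gives $(\star_k)$, and Lemma~\ref{lem:def} gives $(\mathrm H_k)$. By descending induction, the theorem holds in $\W_n$. Since $n$ was arbitrary, it holds in $\W$.
\end{proof}

\section{Construction of the Model Structure}\label{app:model}

We return to $\W$, where all $(\star_k)$ now hold, and write $PY=P^0(Y/1)$. For parallel $m$-cells, write $u\approx v$ if some functor $E_m\to Y$ sends $e_0,e_1$ to $u,v$. In this appendix and the next, a functor $f:Y\to Y'$ is a \emph{weak equivalence} if, for every sphere in $Y$ and every filler $y'$ of its image, there is a filler $y$ with $fy\approx y'$. Let $J=\{j_k:k\ge0\}$. We call a functor a \emph{fibration} if it has the right lifting property against $J$.

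\begin{lemma}\label{lem:approx}
The relation $\approx$ is an equivalence relation. Functors preserve it, and contractible functors reflect it on parallel cells. A functor is contractible if and only if it is both a fibration and a weak equivalence.
\end{lemma}

\begin{proof}
Preservation is clear, and reflexivity follows from the retraction of $j_m$. Reflection holds because $F\partial D_{m+1}\to E_m$ is a cofibration. In particular, parallel cells with the same image under a contractible functor are related. Applying this to $E_m\to SD_m$ gives symmetry. Applying it to the expansion of $E_m$ at $e_1$, which is contractible over $SD_m$ by Theorem~\ref{thm:exp}, gives transitivity.

A contractible functor is a weak equivalence, and it is a fibration because each $j_k$ is a cofibration. Conversely, let $f$ be both, and choose a filler $y$ with $fy\approx y'$. Lift the witness $E_m\to Y'$ so that $e_0$ goes to $y$. The image of $e_1$ is then a filler over $y'$.
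\end{proof}

Call $C$ \emph{rigid} if a cell $u\to v$ is an identity whenever there is also a cell $v\to u$. The $SD_m$ are rigid. Every cell of $E_k$ of dimension greater than $k$ has a cell in the opposite direction. So, by induction on generators, every functor from $E_k$ to a rigid $C$ factors through $SD_k$. In particular, $\approx$ is equality in a rigid $C$.

\begin{lemma}\label{lem:rigid}
Let $C$ be rigid, let $f:Y\to Y'$ be a cofibration over $C$, and suppose that $Y\to C$ is contractible. Then $Y'\to C$ is contractible if and only if $f$ is a retract under $Y$ of a transfinite composite of expansions.
\end{lemma}

\begin{proof}
By the preceding remark and Theorem~\ref{thm:exp}, an expansion over $C$ preserves contractibility. Contractibility over $C$ is also preserved by filtered colimits and by retracts. This proves sufficiency. Conversely, factor $f$ as a transfinite composite of expansions $Y\to Y''$ followed by a fibration $q$. Then $Y''\to C$ is contractible. Given a sphere in $Y''$ and a filler $y'$ of its image in $Y'$, lift the image of $y'$ in $C$ to a filler $y''$. If $Y'\to C$ is contractible, then $qy''\approx y'$. So $q$ is a weak equivalence, hence contractible, and lifting $f$ against $q$ gives the retraction.
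\end{proof}

\begin{lemma}\label{lem:transport}
Let $\sigma$ be a sphere in $PY$. Then $\sigma_*$ preserves $\approx$, and for every filler $y_1$ of $p_1\sigma$ there is a filler $y_0$ of $p_0\sigma$ with $\sigma_*y_0\approx y_1$.
\end{lemma}

\begin{proof}
The universal instance of the first statement is the expansion of $N_0$ at its top cell. This is contractible over $SD_m$, and $\sigma_*e_0$ and $\sigma_*e_1$ are parallel cells with the same image. So they are related.

The universal instance of the second statement is $N_1$. We show by induction on $m$ that $N_1\to SD_m$ is contractible. The map $FD_m\to N_1$ is a composite of pushouts of the maps $N_1\to M(D_j,Z)$ belonging to the proper faces of $D_m$. Each of these maps is a cofibration between objects contractible over $SD_j$. By Lemma~\ref{lem:rigid}, each is a retract of a transfinite composite of expansions. Hence so is $FD_m\to N_1$, and the same lemma completes the induction. Now choose $y_0$ in $N_1$ over the top cell of $SD_m$. Then $\sigma_*y_0$ and $y_1$ are parallel and have the same image, so they are related.
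\end{proof}

The remaining argument follows the gluing construction of~\cite{LMW}.

\begin{lemma}\label{lem:glue}
Let $f:Y\to Y'$ be a weak equivalence, and form $Y\times_{Y'}PY'$ along $p_0$. Then $p_1:Y\times_{Y'}PY'\to Y'$ is contractible. Moreover, $f$ reflects $\approx$ on parallel cells.
\end{lemma}

\begin{proof}
Take a sphere $(\xi,\sigma)$ and a filler $y_1$ of $p_1\sigma$. Choose $y_0$ with $\sigma_*y_0\approx y_1$, and then a filler $y$ of $\xi$ with $fy\approx y_0$. By Lemma~\ref{lem:transport} we have $\sigma_*fy\approx y_1$, and a witness is a marked filler of $\sigma$ with the required ends. For the second statement, let $u,v$ be parallel with $fu\approx fv$. Regard $fu$ and $fv$ as unmarked cells of $PY'$. Then $(u,fu)\approx(v,fv)$ by Lemma~\ref{lem:approx}, and projecting gives $u\approx v$.
\end{proof}

\begin{proposition}\label{prop:model}
The cofibrations, fibrations and weak equivalences form a cofibrantly generated model structure on $\W$, in which every object is fibrant.
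\end{proposition}

\begin{proof}
We apply the recognition theorem~\cite[Theorem~2.1.19]{Hov}. In view of Lemma~\ref{lem:approx}, it remains to show that weak equivalences are closed under retracts, satisfy two-out-of-three, and include all transfinite composites of expansions. Closure under retracts and under composition is immediate. Let $f:Y\to Y'$ and $g:Y'\to Y''$.

Suppose that $g$ and $gf$ are weak equivalences. Given a sphere $\xi$ in $Y$ and a filler $y'$ of $f\xi$, choose a filler $y$ with $gfy\approx gy'$. Then $fy\approx y'$ by Lemma~\ref{lem:glue}.

Suppose that $f$ and $gf$ are weak equivalences. Take a sphere $\xi'$ in $Y'$ and a filler $y''$ of $g\xi'$. By Lemma~\ref{lem:glue} for $f$, the sphere $\xi'$ lifts to a sphere $(\xi,\sigma)$ in $Y\times_{Y'}PY'$. By the same lemma for $gf$, the sphere $(\xi,g\sigma)$ has a filler over $y''$. So there is a filler $y$ of $\xi$ with
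\[
y''\approx(g\sigma)_*(gfy)=g(\sigma_*fy),
\]
and $\sigma_*fy$ fills $\xi'$.

Let $i:Y\to Y'$ be an expansion, and let $y'$ fill a sphere of $Y$. With $\chi$ as in Lemma~\ref{lem:def}, the cell $\chi(y')$ has unmarked boundary. Hence $iry'\approx y'$, and $i$ is a weak equivalence. Transfinite composites follow by induction, since filtered colimits are computed on cells. Finally, every object is fibrant because each $j_k$ has a retraction.
\end{proof}

\section{Correctness of the Coherence Theorem}\label{app:coh}

Let $\Theta$ be the full subcategory of $\W$ on the strict $\omega$-categories $S\Gamma$, for $\Gamma$ a pasting context. The model structure of Proposition~\ref{prop:model} is combinatorial. It therefore presents a cocomplete $\infty$-category $\W_\infty$, whose colimits are the homotopy colimits~\cite{HTT}.

\begin{proposition}\label{prop:dense}
Every strict $\omega$-category $C$ is the homotopy colimit in $\W$ of the objects of $\Theta$ over it.
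\end{proposition}

\begin{proof}
Choose a projectively cofibrant diagram $Q:\Theta\to\W$ with a natural contractible functor $Q(\theta)\to\theta$. Extend it to strict $\omega$-categories by
\[
Q(C)=\colim_{\theta\to C}Q(\theta).
\]
This computes the homotopy colimit, and we must show that the natural functor $q:Q(C)\to C$ is a weak equivalence. By induction on $m$, choose cells $s_m$ of $Q(SD_m)$ over the top cell, compatibly with sources and targets. They define a natural map of globular sets $s:C\to Q(C)$ with $qs=\id$.

Let $\mathcal C$ be the category of strict $\omega$-categories $C$ equipped with a factorisation $Q(C)\to Y\to C$ of $q$. Let $R(C,Y)$ consist of the cells $c$ of $P^0(Y/C)$ with all faces marked such that $p_0c=s(a)$, where $a$ is the image of $c$ in $C$. We apply Lemma~\ref{lem:am} to $p_1:R(C,Y)\to Y$. The model for a pasting context $\Delta$ is
\[
Q(S\Delta)\longrightarrow Q(S\Delta)\amalg_{F\Delta}M(\Delta,\Delta)\longrightarrow S\Delta,
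\]
with the pushout taken along $s$ and $i_0$. The second functor is contractible by $(\dagger)$ and Theorem~\ref{thm:exp}, so $p_1$ is contractible at the model by Lemma~\ref{lem:P}(b). Hence $R(C)=R(C,Q(C))$ is a weak $\omega$-category, with a natural functor $p_1:R(C)\to Q(C)$. By Lemma~\ref{lem:P}(a), the composite $qp_1:R(C)\to C$ is contractible.

Since $Q$ is projectively cofibrant, there is a natural functor $Q(\theta)\to R(\theta)$ over $\theta$. It extends to a natural functor $\varphi:Q(C)\to R(C)$. The composite $p_1\varphi$ is induced on colimits by its restriction to $\Theta$. This restriction is an objectwise weak equivalence of projectively cofibrant diagrams, because it lies over $\theta$. So $p_1\varphi$ and $qp_1$ are both weak equivalences. By the two-out-of-six property, so is $q$.
\end{proof}

Let $\mathrm{Seg}(\Theta)$ be the localisation of the $\infty$-category of presheaves of spaces on $\Theta$ at the spine inclusions. Its objects are also called flagged $(\infty,\omega)$-categories. Each strict $\omega$-category $C$ has a nerve $NC=\Hom(-,C)$ in $\mathrm{Seg}(\Theta)$.

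\begin{lemma}\label{lem:real}
If $N$ sends a square of strict $\omega$-categories to a pushout in $\mathrm{Seg}(\Theta)$, then the square is a homotopy pushout in $\W$.
\end{lemma}

\begin{proof}
Extend $\Theta\to\W_\infty$ by colimits to a functor $\Phi$ on presheaves of spaces. The spine of $S\Gamma$ is an iterated pushout of discs. Its image under $\Phi$ is computed by $F\Gamma$, which is the corresponding iterated pushout of the $FD_j$ along cofibrations. Since $F\Gamma\to S\Gamma$ is contractible, $\Phi$ inverts the spine inclusions. It therefore descends to a colimit-preserving functor on $\mathrm{Seg}(\Theta)$. By Proposition~\ref{prop:dense}, the natural map $\Phi NC\to C$ is an equivalence.
\end{proof}

We use the following results. The first assertion is due to Steiner~\cite[Theorem~6.1]{Ste}. The second is Campion's~\cite[Theorem~B]{Cam}, in the flagged form in which it is proved there. It is stated for torsion-free complexes, which include the strong Steiner complexes by~\cite[Theorem~3.4.4.22]{For}.

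\begin{theorem}[Steiner, Campion]\label{thm:paste}
Let $K$ be a finite strong Steiner complex, with skeleta $K_{\le m}$. Consider the square
\[
\begin{array}{ccc}
\coprod_xS\partial D_m&\longrightarrow&\coprod_xSD_m\\
\downarrow&&\downarrow\\
\nu K_{\le m-1}&\longrightarrow&\nu K_{\le m}
\end{array}
\]
given by the atoms of the basis elements $x$ of degree $m$. It is a pushout of strict $\omega$-categories, and $N$ sends it to a pushout in $\mathrm{Seg}(\Theta)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
Write $K=K_\Gamma$, and let $\Gamma_{\le m}$ consist of the variables of dimension at most $m$. We show by induction on $m$ that $\pi:F\Gamma_{\le m}\to\nu K_{\le m}$ is a weak equivalence, starting from the empty context. The object $F\Gamma_{\le m}$ is the pushout of
\[
F\Gamma_{\le m-1}\longleftarrow\textstyle\coprod_xF\partial D_m\longrightarrow\coprod_xFD_m.
\]
This is a homotopy pushout, since the objects are cofibrant and the right-hand map is a cofibration. As $\pi(x)$ is the atom of $x$, this square maps to the square of Theorem~\ref{thm:paste}, which is a homotopy pushout by Lemma~\ref{lem:real}. The map is a weak equivalence at three corners, by (F3) and induction. It is therefore one at the fourth.

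A weak equivalence with rigid codomain is contractible, so it remains to show that $\nu K$ is rigid. Cells $u\to v$ and $v\to u$ have non-negative top chains whose sum $c$ satisfies $dc=0$. Suppose that $c\ne0$, and let $x$ be the least variable occurring in $c$, for the order of Definition~\ref{def:lf}(ii). The chain $[\partial^-x]$ is non-zero. Indeed, otherwise condition (i) would force all lower entries of the table $\pi(x)$ to vanish, contradicting the augmentation. A variable $y$ occurring in $[\partial^-x]$ precedes $x$, so it does not occur in $[\partial^+x']$ for any $x'$ in $c$. Hence $y$ has a negative coefficient in $dc$, a contradiction. So $c=0$, and both cells are identities.
\end{proof}

\end{document}
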